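\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\II}{\mathbb I}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\diam}{\operatorname{diam}}

\title{Noncompact regular functionally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular space is {\em $R$-closed} if it is closed in every regular space containing it, and {\em regular functionally compact} if all its continuous maps onto regular spaces are closed. We construct in ZFC a noncompact separable regular space $X$ such that every nonconstant continuous map from $X$ to a regular space is perfect and the closure of every open subset of $X$ is $R$-closed. This answers a question of Friedler, Girou, Pettey and Porter from 1992 and a question of Osipov. We also prove that every regular space is a closed subspace of a regular space in which closures of open sets are $R$-closed, whereas a metrizable space is a closed subspace of a regular functionally compact space if and only if it is completely metrizable.
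\end{abstract}

\maketitle

\section{Introduction and Main Results}

A compact space has closed image under every continuous map to a Hausdorff space. Among Tychonoff spaces this property characterizes compactness, because every Tychonoff space has a compactification. Regular spaces need not have compactifications, and for them closedness in ambient spaces gives rise to several weaker notions. In this paper we show that two of the strongest such notions do not imply compactness.

All regular spaces are assumed to be $T_1$. A map is {\em perfect} if it is continuous, closed and has compact fibers; surjectivity is not required.

\begin{definition*} A regular space $X$ is called
\begin{itemize}
\item {\em $R$-closed} if $X$ is closed in every regular space of which it is a subspace;
\item {\em minimal regular} if $X$ admits no strictly weaker regular topology;
\item {\em regular functionally compact} (briefly, an {\em RFC space}) if every continuous map from $X$ onto a regular space is closed.
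\end{itemize}
\end{definition*}

These properties are related as follows, the last implication being due to Berri and Sorgenfrey \cite{BS}:
$$\mbox{compact $\Ra$ RFC $\Ra$ minimal regular $\Ra$ $R$-closed}.$$
For Tychonoff spaces all four are equivalent. Their Hausdorff counterparts are the $H$-closed, minimal Hausdorff and functionally compact spaces. Both theories are surveyed in \cite{BPS} and \cite{FGPP}. The following two theorems, from \cite{BS} and \cite{DP}, show that $R$-closedness alone is far from compactness.

\begin{theorem}[Berri--Sorgenfrey] There exists a noncompact minimal regular space.
\end{theorem}

\begin{theorem}[Dow--Porter]\label{t:DP} Every regular space embeds into an $R$-closed space.
\end{theorem}

In the Hausdorff setting, compactness is recovered by requiring closedness of subspaces \cite{Stone}, \cite{Katetov}.

\begin{theorem}[Stone, Kat\v etov]\label{t:Stone} A Hausdorff space is compact if and only if all its closed subspaces are $H$-closed.
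\end{theorem}

A regular space in which the closure of every open set is $H$-closed is of course compact. The corresponding question for $R$-closedness is Question 26 in \cite{FGPP}; it is repeated as Question 4 in \cite{Osipov}.

\begin{problem}[Friedler--Girou--Pettey--Porter]\label{p:FGPP} Let $X$ be an $R$-closed space in which the closure of every open set is $R$-closed. Must $X$ be compact?
\end{problem}

One can also try to recover compactness by requiring closedness of maps. Dickman and Zame \cite{DZ} showed that this fails for Hausdorff spaces. The regular case is Question 3 in \cite{Osipov}, where RFC spaces are characterized in terms of accumulation points.

\begin{problem}[Osipov]\label{p:Osipov} Must an RFC space be compact?
\end{problem}

We answer both questions in the negative, with a single example and with no set-theoretic assumptions. In Problem~\ref{p:FGPP} we can replace open sets by a much larger class of sets. For an infinite cardinal $\kappa$, a subset of a topological space is called
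\begin{itemize}
\item a {\em $G_\kappa$-set} if it is the intersection of at most $\kappa$ open sets;
\item {\em $\kappa$-open} if it is a union of $G_\kappa$-sets.
\end{itemize}
A Tychonoff space is {\em \v Cech-complete} if it is a $G_\delta$-set in some (equivalently, every) Hausdorff compactification. The weight of a space $Y$ is denoted by $w(Y)$. Our main result is the following theorem.

\begin{theorem}\label{t:main} Let $\kappa$ be an infinite cardinal and $Y$ be a \v Cech-complete space. Then $Y$ is a closed subspace of a noncompact regular space $X$ of weight at most $\max\{\kappa^+,w(Y)\}$ such that
\begin{enumerate}
\item every nonconstant continuous map from $X$ to a regular space is perfect;
\item the closure of every $\kappa$-open subset of $X$ is minimal regular.
\end{enumerate}
If $\max\{\kappa^+,w(Y)\}\le\mathfrak c$, then $X$ can be chosen separable.
\end{theorem}

Taking $\kappa=\w$ and a one-point space $Y$, we obtain the answer to Problems~\ref{p:FGPP} and \ref{p:Osipov}.

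\begin{corollary} There exists a noncompact separable RFC space in which the closure of every open set is minimal regular and hence $R$-closed.
\end{corollary}

\begin{remark} The space $X$ of Theorem~\ref{t:main} admits no perfect map to a compact space. So every continuous map from $X$ to a Tychonoff space is constant, and $X$ is connected. Regular spaces without nonconstant continuous real functions go back to Hewitt \cite{Hewitt} and Nov\'ak \cite{Novak}; see also \cite{Herrlich}, \cite{BO}, \cite{BZ}. Condition (1) differs from these rigidity results in that it concerns all regular target spaces simultaneously.
\end{remark}

\begin{remark} The exact analogue of Theorem~\ref{t:Stone}, in which {\em all} closed subspaces are assumed to be $R$-closed, is the subject of another problem (see \cite{Pearl}), which we do not decide here. Theorem~\ref{t:main} stops one cardinal short of it. For the countably infinite discrete space $Y$, every closed subset of $X$ is a $G_{\kappa^+}$-set, and every closed $G_\kappa$-set is $R$-closed, but the closed subspace $Y$ is not $R$-closed.
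\end{remark}

If only condition (2) is required, then the completeness assumption on $Y$ can be dropped. This strengthens Theorem~\ref{t:DP}.

\begin{theorem}\label{t:embed} Let $\kappa$ be an infinite cardinal. Every regular space is a closed subspace of a noncompact regular space in which the closure of every $\kappa$-open set is minimal regular.
\end{theorem}

For condition (1) some completeness assumption is necessary. In the metrizable case the one in Theorem~\ref{t:main} is exact.

\begin{theorem}\label{t:metr} A metrizable space is homeomorphic to a closed subspace of an RFC space if and only if it is completely metrizable.
\end{theorem}

\begin{corollary} There exists a regular space $X$ such that the closure of every open subset of $X$ is minimal regular, but $X$ embeds into no RFC space.
\end{corollary}

\begin{proof} Let $X$ be the space given by Theorem~\ref{t:embed} for the space $\IQ$ of rational numbers. Since $X$ is $R$-closed, an RFC space containing $X$ would contain $\IQ$ as a closed subspace. This is impossible by Theorem~\ref{t:metr}.
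\end{proof}

Theorems~\ref{t:main} and \ref{t:metr} suggest the following question.

\begin{problem} Which regular spaces are closed subspaces of RFC spaces?
\end{problem}

Our spaces are obtained from a Tychonoff cube by deleting a set of points and gluing points that approach different deleted points. Gluing along closed sets that cannot be separated is the classical idea behind the Tychonoff corkscrew, the example of \cite{BS} and the construction of Jones \cite{Jones}. Here the gluing is repeated in more than $\kappa$ independent directions inside one cube. The closure of a $\kappa$-open set depends on at most $\kappa$ coordinates, and so it retains enough of the gluing.

Section~\ref{s:prelim} contains the necessary facts on perfect maps and Tychonoff cubes. In Section~\ref{s:link} we prove the convergence property on which both constructions rest. Theorems~\ref{t:main}, \ref{t:embed} and \ref{t:metr} are proved in Sections~\ref{s:main}, \ref{s:embed} and \ref{s:metr}, respectively.

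\section{Preliminaries}\label{s:prelim}

For a map $f:X\to Y$ and an ultrafilter $\U$ on $X$, we write $f(\U)$ for the ultrafilter $\{A\subseteq Y:f^{-1}[A]\in\U\}$. An ultrafilter on a space is {\em divergent} if it has no limit in that space. We need the following standard facts; see \cite[I.10.2]{Bourbaki}, \cite[\S3.7]{Eng} and \cite[\S6.6]{PW}.

\begin{lemma}\label{l:perfect}
\begin{enumerate}
\item A continuous map $f:X\to Y$ between Hausdorff spaces is perfect if and only if $f(\U)$ is divergent for every divergent ultrafilter $\U$ on $X$.
\item If $\pi:Z\to X$ is a perfect surjection and $Z$ is regular, then $X$ is regular and $w(X)\le w(Z)$. Moreover, $X$ is compact if and only if $Z$ is compact.
\item Every regular space is the image of a Tychonoff space (its absolute) under a perfect map.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:quotient} Let $Z$ be a subspace of a compact Hausdorff space $K$, and $E$ be an equivalence relation on $Z$ that is closed as a subset of $Z\times K$. Then the quotient map $\pi:Z\to Z/E$ is perfect.
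\end{lemma}

\begin{proof} The equivalence classes are closed in $K$ and hence compact. Let $A$ be closed in $Z$ and let $\overline A$ be its closure in $K$. Since $E\subseteq Z\times Z$, the set $\pi^{-1}[\pi[A]]$ is the projection to $Z$ of the closed set $E\cap(Z\times\overline A)$. The projection $Z\times K\to Z$ is closed because $K$ is compact. Therefore $\pi[A]$ is closed.
\end{proof}

From now on $\kappa$ is a fixed infinite cardinal, and a set is called {\em small} if its cardinality is at most $\kappa$. Let $\II=[0,1]$. For a Tychonoff cube $K=\II^\Gamma$, a point $x\in K$ and a set $S\subseteq\Gamma$, put
$$[x]_S=\{y\in K:y{\restriction}_S=x{\restriction}_S\}.$$
A subset $H\subseteq K$ is called
\begin{itemize}
\item {\em $S$-determined} if $[x]_S\subseteq H$ for all $x\in H$;
\item {\em $G_\kappa$-dense} if $H\cap[x]_S\ne\emptyset$ for all $x\in K$ and all small $S\subseteq\Gamma$.
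\end{itemize}
A closed $S$-determined set is the preimage of a closed subset of $\II^S$. So it is a $G_\kappa$-set whenever $S$ is small. The next lemma is a version of well-known theorems of Bockstein \cite{Bockstein} and Engelking \cite{Eng66}. We include the usual proof.

\begin{lemma}\label{l:depend} Let $Z$ be a $G_\kappa$-dense subspace of $K=\II^\Gamma$ and $A$ be a $\kappa$-open subset of $Z$. Then the closure $\overline A$ of $A$ in $K$ is $S$-determined for some small set $S\subseteq\Gamma$.
\end{lemma}

\begin{proof} For every $a\in A$ there is a small set $S_a\subseteq\Gamma$ such that $Z\cap[a]_{S_a}\subseteq A$. Let $S_0=\emptyset$. Given a small set $S_n$, use the inequality $w(\II^{S_n})\le\kappa$ to choose a small set $A_n\subseteq A$ whose projection to $\II^{S_n}$ is dense in the projection of $A$. Put $S_{n+1}=S_n\cup\bigcup_{a\in A_n}S_a$, and finally $S=\bigcup_{n\in\w}S_n$.

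Take $x\in\overline A$, $y\in[x]_S$ and a basic neighborhood
$$O=\{z\in K:z(\gamma)\in O_\gamma\mbox{ for all }\gamma\in D\}$$
of $y$, where $D\subseteq\Gamma$ is finite and the sets $O_\gamma\subseteq\II$ are open. Choose $n$ with $D\cap S\subseteq S_n$. Since $x\in\overline A$ and $x(\gamma)\in O_\gamma$ for $\gamma\in D\cap S$, some $a\in A_n$ satisfies $a(\gamma)\in O_\gamma$ for all $\gamma\in D\cap S$. By the $G_\kappa$-density of $Z$, there is a point $z\in Z$ that agrees with $a$ on $S$ and with $y$ on $D\setminus S$. As $S_a\subseteq S$, we have $z\in A\cap O$. Thus $y\in\overline A$.
\end{proof}

\section{Linked points and convergence of ultrafilters}\label{s:link}

Throughout this section, $Z$ is a $G_\kappa$-dense subspace of a cube $K=\II^\Gamma$, and $\pi:Z\to X$ is a perfect surjection. By Lemma~\ref{l:perfect}(2), the space $X$ is regular.

\begin{definition}\label{d:link} Points $p,q\in K$ are {\em linked} if for every small set $S\subseteq\Gamma$ there are points $z\in Z\cap[p]_S$ and $z'\in Z\cap[q]_S$ with $\pi(z)=\pi(z')$.

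Let $H$ be a closed subset of $K$. A set $T\subseteq H$ is {\em $H$-stable} if it is closed and contains every point of $H$ that is linked with some point of $T$. For $q\in H$, let $L_H(q)$ be the intersection of all $H$-stable sets containing $q$.
\end{definition}

The set $L_H(q)$ is itself $H$-stable. If $H'\subseteq H$ is closed and $q\in H'$, then $H'\cap L_H(q)$ is $H'$-stable, and hence $L_{H'}(q)\subseteq L_H(q)$.

\begin{proposition}\label{p:key} Let $S\subseteq\Gamma$ be a small set, $H\subseteq K$ be a closed $S$-determined set, and $f$ be a continuous map from the space $F=\pi[Z\cap H]$ to a regular space $M$. If $f$ is not perfect, then there exists a point $q\in H\setminus Z$ such that $f\circ\pi$ is constant on $Z\cap L_H(q)$.
\end{proposition}

\begin{proof} By Lemma~\ref{l:perfect}(1), there is a divergent ultrafilter $\U$ on $F$ such that $f(\U)$ converges to some point $y\in M$. Choose an ultrafilter $\W$ on $Z\cap H$ with $\pi(\W)=\U$. In the compact space $H$ it converges to some point $q$. This point is not in $Z$, since otherwise $\U$ would converge to $\pi(q)\in F$.

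Consider the continuous map $g=f\circ\pi:Z\cap H\to M$. For an open neighborhood $V$ of $y$, let $H_V\subseteq H$ be the closure of $g^{-1}[V]$ in $K$. The continuity of $g$ gives
\begin{equation}\label{eq:1}
g[Z\cap H_V]\subseteq\overline V.
\end{equation}
Let $T$ be the intersection of all the sets $H_V$. Since $g^{-1}[V]\in\W$ for every $V$, we have $q\in T$. By (\ref{eq:1}), $g[Z\cap T]\subseteq\{y\}$. It remains to prove that $T$ is $H$-stable, for then $L_H(q)\subseteq T$.

Each set $g^{-1}[V]$ is open in the $G_\kappa$-subset $Z\cap H$ of $Z$, and so is $\kappa$-open in $Z$. By Lemma~\ref{l:depend}, $H_V$ is $S_V$-determined for some small set $S_V$.

Let $p'\in H$ be linked with a point $p\in T$, and let $V$ be an open neighborhood of $y$. As $M$ is regular, $y$ has an open neighborhood $W$ with $\overline W\subseteq V$. For the small set $S'=S\cup S_V\cup S_W$, choose points $z\in Z\cap[p]_{S'}$ and $z'\in Z\cap[p']_{S'}$ with $\pi(z)=\pi(z')$. Then $z\in H_W$ because $p\in H_W$, and $z'\in H$ because $p'\in H$. By (\ref{eq:1}),
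$$g(z')=g(z)\in\overline W\subseteq V.$$
Hence $z'\in H_V$. Since $p'$ agrees with $z'$ on $S_V$, it follows that $p'\in H_V$. The neighborhood $V$ was arbitrary, so $p'\in T$.
\end{proof}

\begin{corollary}\label{c:minimal} Assume that for every $q\in K\setminus Z$ and every small set $S\subseteq\Gamma$, the map $\pi$ takes at least two values on the set $Z\cap L_{[q]_S}(q)$. Then the closure of every $\kappa$-open subset of $X$ is minimal regular.
\end{corollary}

\begin{proof} Let $F$ be the closure of a $\kappa$-open set $U\subseteq X$. The set $\pi^{-1}[U]$ is $\kappa$-open in $Z$. By Lemma~\ref{l:depend}, its closure $H$ in $K$ is $S$-determined for some small set $S$. Since $\pi$ is a closed continuous surjection, $F=\pi[Z\cap H]$.

Let $f$ be an injective continuous map from $F$ to a regular space. For every $q\in H\setminus Z$ we have $[q]_S\subseteq H$ and hence $L_{[q]_S}(q)\subseteq L_H(q)$. By our assumption and the injectivity of $f$, the map $f\circ\pi$ is not constant on $Z\cap L_H(q)$. Proposition~\ref{p:key} now shows that $f$ is perfect, so $f$ is a closed embedding. Applying this to the identity map from $F$ to $F$ with a weaker regular topology, we see that $F$ is minimal regular.
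\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $\lambda=\max\{\kappa^+,w(Y)\}$. Take a set $\Lambda$ of cardinality $\lambda$ and a partition $\Lambda=\bigcup_{n\in\w}\Lambda_n$ into sets of cardinality $\lambda$. Let $0\in\II^\Lambda$ be the zero function, and for $\alpha\in\Lambda$ let $e_\alpha\in\II^\Lambda$ be the characteristic function of $\{\alpha\}$. We work in the cube
$$K=\II^{\w\times\Lambda}=(\II^\Lambda)^\w,$$
whose points are written as sequences $x=(x_n)_{n\in\w}$ with $x_n\in\II^\Lambda$. Put
$$Z=\{x\in K:x_n\ne0\mbox{ for infinitely many $n$}\}.$$

We say that $\alpha\in\Lambda$ {\em avoids} a set $S\subseteq\w\times\Lambda$ if $(\w\times\{\alpha\})\cap S=\emptyset$. If $S$ is small, then every $\Lambda_n$ contains such an $\alpha$. Changing all the values $x_n(\alpha)$, $n\in\w$, to $1$ turns any point $x\in K$ into a point of $Z\cap[x]_S$. So $Z$ is $G_\kappa$-dense in $K$.

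For $n\in\w$ and $\alpha\in\Lambda_n$, consider the compact sets
\begin{align*}
D_\alpha&=\{x\in K:x_m=e_\alpha\mbox{ for all $m>n$}\}\subseteq Z,\\
E_\alpha&=\{(x,y)\in D_\alpha\times D_\alpha:x_m=y_m\mbox{ for all $m<n$}\}.
\end{align*}
The sets $D_\alpha$, $\alpha\in\Lambda$, are pairwise disjoint, and $E_\alpha$ is an equivalence relation on $D_\alpha$. Hence
$$E=\{(z,z):z\in Z\}\cup\bigcup_{\alpha\in\Lambda}E_\alpha$$
is an equivalence relation on $Z$. Let $X=Z/E$ and let $\pi:Z\to X$ be the quotient map.

\begin{claim}\label{cl:perfect} The map $\pi$ is perfect, and $X$ is a noncompact regular space of weight at most $\lambda$.
\end{claim}

\begin{proof} We check that $E$ is closed in $Z\times K$. Let $(x,y)\in(Z\times K)\setminus E$. Then $x\ne y$, so $x_n\ne y_n$ for some $n$. As $x\in Z$, there are $m>n$ and $\beta\in\Lambda$ with $x_m(\beta)>0$. The set
$$O=\{(x',y')\in Z\times K:x'_n\ne y'_n\mbox{ and }x'_m(\beta)>0\}$$
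is an open neighborhood of $(x,y)$. If $(x',y')\in O\cap E$, then the condition $x'_n\ne y'_n$ forces $(x',y')\in E_\alpha$ for some $\alpha\in\Lambda_n$. Then $x'_m=e_\alpha$, and so $\alpha=\beta$. Therefore $O\setminus E_\beta$ is an open neighborhood of $(x,y)$ that misses $E$.

By Lemma~\ref{l:quotient}, $\pi$ is perfect. The space $Z$ is not compact, being a proper dense subspace of $K$. Now apply Lemma~\ref{l:perfect}(2).
\end{proof}

Thus the results of Section~\ref{s:link} apply to $\pi$. For $x\in K$ and $n\in\w$, consider the truncation
$$x^n=(x_0,\dots,x_{n-1},0,0,\dots).$$
The sequence $(x^n)_{n\in\w}$ converges to $x$, and $x\notin Z$ if and only if $x=x^n$ for some $n$.

\begin{claim}\label{cl:link} For every $x\in K$ and $n\in\w$, the points $x^n$ and $x^{n+1}$ are linked.
\end{claim}

\begin{proof} Given a small set $S$, choose $\alpha\in\Lambda_n$ avoiding $S$. The points
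$$z=(x_0,\dots,x_{n-1},0,e_\alpha,e_\alpha,\dots)\quad\mbox{and}\quad z'=(x_0,\dots,x_{n-1},x_n,e_\alpha,e_\alpha,\dots)$$
belong to $Z\cap[x^n]_S$ and $Z\cap[x^{n+1}]_S$, respectively, and $(z,z')\in E_\alpha$.
\end{proof}

\begin{claim} Every nonconstant continuous map from $X$ to a regular space is perfect.
\end{claim}

\begin{proof} By Proposition~\ref{p:key}, applied to $H=K$, it suffices to prove that $L_K(q)=K$ for every $q\in K\setminus Z$. Choose $n$ with $q=q^n$. By Claim~\ref{cl:link}, the set $L_K(q)$ successively contains the points $q^n,q^{n-1},\dots,q^0$. Let $x\in K$ be arbitrary. Since $x^0=q^0$, the same claim shows that $L_K(q)$ contains $x^0,x^1,x^2,\dots$. Being closed, it contains their limit $x$.
\end{proof}

\begin{claim} The closure of every $\kappa$-open subset of $X$ is minimal regular.
\end{claim}

\begin{proof} We verify the assumption of Corollary~\ref{c:minimal}. Let $q\in K\setminus Z$ and let $S$ be small. Choose $n$ with $q=q^n$, and $\alpha\in\Lambda$ avoiding $S$. For a real number $0<t<1$, consider the point
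$$z=(q_0,\dots,q_{n-1},te_\alpha,te_\alpha,\dots)\in Z.$$
We have $z^n=q$ and $z^k\in[q]_S$ for all $k\ge n$. By Claim~\ref{cl:link} and induction, all these truncations belong to $L_{[q]_S}(q)$, and then so does their limit $z$. The point $z$ belongs to none of the sets $D_\beta$, so its $E$-class is a singleton. Hence different numbers $t$ yield different points $\pi(z)$.
\end{proof}

\begin{claim} The space $Y$ is homeomorphic to a closed subspace of $X$.
\end{claim}

\begin{proof} Since $w(Y)\le\lambda$, we can assume that $Y\subseteq[0,\frac12]^\Lambda$. Let $B$ be the closure of $Y$ in this cube and $j_0:B\to[0,\frac12]^\Lambda$ be the inclusion. As $Y$ is \v Cech-complete, $B\setminus Y$ is the union of an increasing sequence of compact sets $(B_n)_{n\ge1}$. Each open set $B\setminus B_n$ is the union of at most $\lambda$ cozero sets of $B$. So for $n\ge1$ there is a continuous map $j_n:B\to[0,\frac12]^\Lambda$ with $j_n^{-1}(0)=B_n$.

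The map $j:B\to K$, $j(b)=(j_n(b))_{n\in\w}$, is an embedding. For $b\in B$ we have $j(b)\notin Z$ if and only if $b\in B_n$ for all large $n$, that is, if and only if $b\notin Y$. Therefore $j[Y]=Z\cap j[B]$ is closed in $Z$. No coordinate of a point of $j[Y]$ equals $1$, so $j[Y]$ misses all the sets $D_\alpha$. Hence the restriction of $\pi$ to $j[Y]$ is a closed continuous injection into $X$.
\end{proof}

Finally, assume that $\lambda\le\mathfrak c$. By the Hewitt--Marczewski--Pondiczery Theorem \cite[\S2.3]{Eng}, the cube $\II^\Lambda$ has a countable dense subset $D$, and we can assume that $0\notin D$. The eventually constant sequences of elements of $D$ form a countable dense subset of $Z$. So $X$ is separable, and the proof of Theorem~\ref{t:main} is complete.

\section{Proof of Theorem~\ref{t:embed}}\label{s:embed}

Let $Y$ be a regular space. Replacing $Y$ by its topological sum with an infinite discrete space, we can assume that $Y$ is not compact. By Lemma~\ref{l:perfect}(3), there is a perfect surjection $\rho:P\to Y$, where $P$ is a subspace of some cube $\II^{\Gamma_0}$. Let $B$ be the closure of $P$ in this cube. Since $P$ is not compact, $B\setminus P\ne\emptyset$.

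We attach a tree to every point of $B\setminus P$. Let $N$ be the set of finite sequences $t=(b,\alpha_1,\dots,\alpha_n)$ with $n\in\w$, $b\in B\setminus P$ and $\alpha_1,\dots,\alpha_n\in\kappa^+$. Let $N^+\subseteq N$ consist of the sequences with $n\ge1$. For $t\in N^+$, let $t^-\in N$ be the sequence $t$ without its last term. Consider the cube $K=\II^\Gamma$, where $\Gamma$ is the disjoint union
$$\Gamma=\Gamma_0\sqcup N^+\sqcup(N^+\times\kappa^+).$$
We identify $\II^{\Gamma_0}$ with the set of points of $K$ that vanish outside $\Gamma_0$. For $\gamma\in\Gamma$, let $e_\gamma\in K$ be the characteristic function of $\{\gamma\}$. Define points $q_t\in K$, $t\in N$, recursively by
$$q_{(b)}=b\quad\mbox{for $b\in B\setminus P$},\qquad q_t=q_{t^-}+e_t\quad\mbox{for $t\in N^+$},$$
and put $Z=K\setminus\{q_t:t\in N\}$. Then $P=Z\cap B$ is closed in $Z$. Every point of $K$ that is nonzero at some coordinate in $N^+\times\kappa^+$ belongs to $Z$. Since $N^+\times\kappa^+$ is not small, $Z$ is $G_\kappa$-dense in $K$.

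For $t\in N^+$ and $\beta\in\kappa^+$, consider the two-point set
$$D_{t,\beta}=\{q_{t^-}+e_{(t,\beta)},\;q_t+e_{(t,\beta)}\}\subseteq Z\setminus P.$$
These sets are pairwise disjoint. Let $E$ be the equivalence relation on $Z$ whose classes are the fibers of $\rho$, the sets $D_{t,\beta}$, and the singletons of all remaining points. Let $X=Z/E$ and let $\pi:Z\to X$ be the quotient map.

\begin{claim} The map $\pi$ is perfect.
\end{claim}

\begin{proof} We have $E=E_0\cup E_1$, where
\begin{align*}
E_0&=\{(x,y)\in P\times P:\rho(x)=\rho(y)\},\\
E_1&=\{(z,z):z\in Z\}\cup\bigcup_{t\in N^+}C_t,\qquad C_t=\bigcup_{\beta\in\kappa^+}(D_{t,\beta}\times D_{t,\beta}).
\end{align*}
By Lemma~\ref{l:quotient}, it suffices to show that $E_0$ and $E_1$ are closed in $Z\times K$.
\smallskip

1. Let $(x,y)\in(Z\times K)\setminus E_0$. If $x\notin P$, then the neighborhood $(Z\setminus P)\times K$ of $(x,y)$ misses $E_0$. If $x\in P$, choose disjoint open sets $O,O'\subseteq K$ containing the compact set $\rho^{-1}(\rho(x))$ and the point $y$, respectively. Since $\rho$ is closed, $\rho(x)$ has an open neighborhood $V\subseteq Y$ with $\rho^{-1}[V]\subseteq O$. Take an open set $U\subseteq Z$ with $U\cap P=\rho^{-1}[V]$. Then $U\times O'$ is a neighborhood of $(x,y)$ that misses $E_0$.
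\smallskip

2. For a fixed $t\in N^+$, every neighborhood of the zero function contains all but finitely many of the points $e_{(t,\beta)}$. So the closure of $C_t$ in $K\times K$ is contained in $C_t\cup\{q_{t^-},q_t\}^2$, and hence $C_t$ is closed in $Z\times K$.

Now let $(x,y)\in(Z\times K)\setminus E_1$. Choose $\gamma\in\Gamma$ with $x(\gamma)\ne y(\gamma)$, and consider the open neighborhood $O=\{(x',y')\in Z\times K:x'(\gamma)\ne y'(\gamma)\}$ of $(x,y)$. The two points of $D_{t,\beta}$ differ only at the coordinate $t$. Hence $O$ misses $E_1$ if $\gamma\notin N^+$, and $O\setminus C_\gamma$ misses $E_1$ if $\gamma\in N^+$.
\end{proof}

As $Z$ is a proper dense subspace of $K$, Lemma~\ref{l:perfect}(2) shows that $X$ is regular and not compact. The set $\pi[P]$ is closed in $X$. The maps $\rho:P\to Y$ and $\pi{\restriction}_P:P\to\pi[P]$ are closed continuous surjections with the same fibers, so $\pi[P]$ is homeomorphic to $Y$.

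\begin{claim} The closure of every $\kappa$-open subset of $X$ is minimal regular.
\end{claim}

\begin{proof} For every $t\in N^+$ the points $q_{t^-}$ and $q_t$ are linked. Indeed, given a small set $S\subseteq\Gamma$, choose $\beta$ with $(t,\beta)\notin S$; then the two points of $D_{t,\beta}$ are as required in Definition~\ref{d:link}.

To apply Corollary~\ref{c:minimal}, fix a point $q=q_{t_0}\in K\setminus Z$ and a small set $S\subseteq\Gamma$. Every element of $N$ has $\kappa^+$ immediate successors. So there is a sequence $(t_k)_{k\ge1}$ in $N^+\setminus S$ with $t_k^-=t_{k-1}$ for all $k\ge1$, and $t_1$ can be chosen in more than one way. All the points $q_{t_k}$ lie in $[q]_S$, and consecutive ones are linked. Therefore $L_{[q]_S}(q)$ contains all of them, together with their limit
$$z=q+\sum_{k\ge1}e_{t_k}.$$
The point $z$ is nonzero at infinitely many coordinates in $N^+$. Hence $z\in Z$, and the $E$-class of $z$ is a singleton. Different choices of $t_1$ thus yield different points $\pi(z)$, and Corollary~\ref{c:minimal} applies.
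\end{proof}

This completes the proof of Theorem~\ref{t:embed}.

\section{Proof of Theorem~\ref{t:metr}}\label{s:metr}

Completely metrizable spaces are \v Cech-complete \cite[\S4.3]{Eng}, so the ``if'' part follows from Theorem~\ref{t:main}. The ``only if'' part rests on the following completeness property of RFC spaces.

\begin{lemma}\label{l:chain} Let $Y$ be a closed subset of an RFC space $X$. Let $(V_n)_{n\in\w}$ be a sequence of open subsets of $X$ such that $\overline{V_{n+1}}\subseteq V_n$ and $V_n\cap Y\ne\emptyset$ for all $n$. Then $Y\cap\bigcap_{n\in\w}V_n\ne\emptyset$.
\end{lemma}

\begin{proof} First we observe that every continuous map $f$ from $X$ {\em into} a regular space is closed. Indeed, $f:X\to f[X]$ is closed, and $f[X]$ is again an RFC space, so it is $R$-closed and hence closed in the target space.

Consider the closed set $C=\bigcap_{n\in\w}V_n=\bigcap_{n\in\w}\overline{V_n}$ and the set $M=(X\setminus C)\cup\{*\}$, where $*\notin X$. Call a set $W\subseteq M$ open if $W\setminus\{*\}$ is open in $X$ and, in the case $*\in W$, the set $W$ contains $V_n\setminus C$ for some $n$. This defines a $T_1$ topology on $M$.

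The space $M$ is regular. Indeed, a point $x\in X\setminus C$ lies outside some $\overline{V_n}$, and the closed neighborhoods of $x$ in $X$ that miss $\overline{V_n}$ form a base of closed neighborhoods of $x$ in $M$. The sets $\{*\}\cup(\overline{V_n}\setminus C)$ form a base of closed neighborhoods of $*$.

Let $f:X\to M$ be the identity on $X\setminus C$ and send $C$ to $*$. The preimage of an open set $W\ni*$ is $(W\setminus\{*\})\cup V_n$ for some $n$, so $f$ is continuous. Since $Y$ meets every $V_n$, the point $*$ lies in the closure of $f[Y]$. As $f[Y]$ is closed, $*\in f[Y]$, which means that $Y\cap C\ne\emptyset$.
\end{proof}

Now let $Y$ be a metrizable closed subspace of an RFC space $X$. Fix a compatible metric $d\le1$ on $Y$, and let $\hat Y$ be the completion of $(Y,d)$.

\begin{claim}\label{cl:pairs} There are families $\PP_n$, $n\in\w$, of pairs $(O,V)$, where $O$ is open in $\hat Y$ and $V$ is open in $X$, such that for every $n\in\w$:
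\begin{enumerate}
\item $O\cap Y\subseteq V$ and $\diam(V\cap Y)\le2^{-n}$ for all $(O,V)\in\PP_n$;
\item the set $G_n=\bigcup\{O:(O,V)\in\PP_n\}$ contains $Y$, and for every $z\in\hat Y$ only finitely many pairs $(O,V)\in\PP_n$ satisfy $z\in O$;
\item for every $(O,V)\in\PP_{n+1}$ there is $(O',V')\in\PP_n$ such that $O\subseteq O'$ and $\overline V\subseteq V'$.
\end{enumerate}
\end{claim}

\begin{proof} Put $\PP_0=\{(\hat Y,X)\}$ and assume that $\PP_n$ has been defined. For every $y\in Y$ pick a pair $(O',V')\in\PP_n$ with $y\in O'$; then $y\in V'$. By the regularity of $X$, the point $y$ has an open neighborhood $V_y\subseteq X$ with $\overline{V_y}\subseteq V'$ and $\diam(V_y\cap Y)\le2^{-n-1}$. Choose an open neighborhood $U_y\subseteq O'$ of $y$ in $\hat Y$ with $U_y\cap Y\subseteq V_y$. The metrizable space $\bigcup_{y\in Y}U_y$ is paracompact, so it has a point-finite indexed open cover $(O_y)_{y\in Y}$ with $O_y\subseteq U_y$. Put $\PP_{n+1}=\{(O_y,V_y):y\in Y\}$.
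\end{proof}

We show that $Y=\bigcap_{n\in\w}G_n$. Let $z\in\bigcap_{n\in\w}G_n$. By conditions (2), (3) of Claim~\ref{cl:pairs} and K\"onig's Lemma, there are pairs $(O_n,V_n)\in\PP_n$ such that $z\in O_n$ and $\overline{V_{n+1}}\subseteq V_n$ for all $n$. Since $O_n\cap Y$ is dense in $O_n$, condition (1) shows that $z$ lies in the closure of $V_n\cap Y$ in $\hat Y$. In particular, $V_n\cap Y\ne\emptyset$. Lemma~\ref{l:chain} provides a point $y\in Y\cap\bigcap_{n\in\w}V_n$. Then $d(y,z)\le2^{-n}$ for all $n$, and so $z=y\in Y$.

Thus $Y$ is a $G_\delta$-set in the complete metric space $\hat Y$, and hence $Y$ is completely metrizable.

\end{document}
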